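# A Morita theorem for singularity categories of finite-dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For finite-dimensional algebras that are separable modulo their radicals, we prove that every quasi-functor between dg singularity categories is given by a complex of bimodules, unique up to perfect complexes. Consequently, a dg singular equivalence exists exactly when a singular equivalence of Morita type with level exists, with no Gorenstein or adjointness hypothesis. Over arbitrary fields, we extend two theorems of Han, Qin and Wang to triangle functors that need not be standard. We also answer their three questions.

## 1. Introduction

Throughout, $k$ is a field, $\otimes=\otimes_k$ and $(-)^*=\operatorname{Hom}_k(-,k)$. The algebras $A,B$ are finite-dimensional, their modules are finite-dimensional left modules, and functors are $k$-linear. Put $\bar A=A/\operatorname{rad}A$, $A^e=A\otimes A^{op}$ and $\operatorname{sg}(A)=D^b(A)/\operatorname{per}(A)$. Let $\mathcal S_A$ be the dg singularity category.

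A complex $X$ of $A$-$B$-bimodules is *biperfect* if ${}_AX$ and $X_B$ are perfect. An equivalence $\operatorname{sg}(B)\to\operatorname{sg}(A)$ is *standard*, or *of 1-adjoint type*, if it is $X\otimes^L_B-$ with $X$ biperfect. It is *of 2-adjoint type* if $\operatorname{RHom}_A(X,A)$ is also biperfect.

Bimodules ${}_AM_B$ and ${}_BN_A$, projective on each side, define a *singular equivalence of Morita type with level $l$* [Wa] if
$$M\otimes_BN\cong\Omega^l_{A^e}A,\qquad N\otimes_AM\cong\Omega^l_{B^e}B$$
in the stable categories of bimodules.

### Previous results

Han, Qin and Wang [HQW, Theorems 4–6] characterize singular equivalences of $n$-adjoint type for $n\ge2$. They leave the case $n=1$ open, and they point out that no analogue of Rickard's standardization of derived equivalences is available.

For $\bar A$ and $\bar B$ separable, a standard singular equivalence was known to give one of Morita type with level in these cases:

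- self-injective algebras (Rickard [Ri]);
- Gorenstein algebras (Dalezios [Da]);
- equivalences of 2-adjoint type (Chen–Liu–Wang [CLW], Qin [Q1]).

Chen, Liu and Wang [CLW, §4] ask how to describe the morphisms between dg singularity categories in the homotopy category of dg categories. Keller [K2] computed the graded endomorphism algebra of the identity quasi-functor.

### New results

Let $\operatorname{bip}(A,B)$ be the full subcategory of $\operatorname{sg}(A\otimes B^{op})$ formed by the biperfect complexes. Write $\operatorname{rep}$ for the category of quasi-functors.

**Theorem A.** *If $\bar B$ is separable, then $X\mapsto X\otimes^L_B-$ is a triangle equivalence*
$$\operatorname{bip}(A,B)\xrightarrow{\ \sim\ }\operatorname{rep}(\mathcal S_B,\mathcal S_A).$$

This answers the question of [CLW]. Full faithfulness extends Keller's theorem. The main new point is essential surjectivity.

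**Theorem B.** *Let $\bar A$ and $\bar B$ be separable.*

1. *A biperfect complex ${}_AX_B$ induces a singular equivalence if and only if there is a biperfect complex ${}_BY_A$ with $X\otimes^L_BY\cong A$ in $\operatorname{sg}(A^e)$ and $Y\otimes_A^LX\cong B$ in $\operatorname{sg}(B^e)$.*
2. *Suppose a bimodule ${}_AM_B$, projective on each side, induces a singular equivalence. Then some pair $(M,N)$ defines a singular equivalence of Morita type with level.*
3. *The following are equivalent:*
   - *$\mathcal S_A$ and $\mathcal S_B$ are quasi-equivalent;*
   - *there is a standard singular equivalence between $A$ and $B$;*
   - *$A$ and $B$ are singularly equivalent of Morita type with level.*

Separability is automatic over perfect fields, and it cannot be dropped from either theorem. For a purely inseparable extension $K/k$ of prime degree we have $\mathcal S_K\simeq0\simeq\mathcal S_k$. Yet $\operatorname{bip}(K,K)\neq0$, and $k$ and $K$ are not singularly equivalent of Morita type with level [HQW, Example 6].

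**Corollary C.** *Let $\bar A$ and $\bar B$ be separable, and suppose $\mathcal S_A\simeq\mathcal S_B$. Then $\mathcal S_{A^{op}}\simeq\mathcal S_{B^{op}}$. Moreover, each of the following holds for $A$ if and only if it holds for $B$:*

- *finiteness of any given one of the four finitistic dimensions (little or big, left or right);*
- *syzygy-finiteness;*
- *the Igusa–Todorov property;*
- *generation of the unbounded derived category by injectives.*

The next two theorems need no separability. A triangle functor $F:D^b(B)\to D^b(A)$ is an *eventually homological isomorphism* (EHI) if, for all objects $Y,Z$, the map $\operatorname{Hom}(Y,Z[i])\to\operatorname{Hom}(FY,FZ[i])$ is bijective for $i\gg0$.

By [HQW, Theorem 11], a *standard, essentially surjective* functor is an EHI exactly when it induces a singular equivalence with canonical left adjoint. See [Q2] for an earlier version for module categories. We remove both hypotheses.

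**Theorem D.** *Let $F:D^b(B)\to D^b(A)$ be any triangle functor. If $F$ is an EHI and $FB$ is perfect, then $F$ induces a fully faithful functor $\operatorname{sg}(B)\to\operatorname{sg}(A)$. Moreover, the following are equivalent:*

- **(i)** *$F$ is an EHI, $FB$ is perfect, and $\operatorname{thick}(A\oplus F\bar B)=D^b(A)$.*
- **(ii)** *$F$ has a left adjoint $D^b(A)\to D^b(B)$, both functors preserve perfect complexes, and they induce mutually inverse singular equivalences.*

*If $\operatorname{thick}(F\bar B)=D^b(A)$, for example if $F$ is essentially surjective, then* (i) *just says that $F$ is an EHI.*

The little finitistic dimension $\operatorname{findim}$ can be infinite [OA]. Its finiteness is preserved by equivalences with level [Wa] and by those of 2-adjoint type [HQW, Theorem 7]. The invariance theorem of Dey–Šťovíček and Kostas [Ko] concerns a different quantity, the *big* finitistic dimension of the *opposite* algebra.

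**Theorem E.** *Suppose that a triangle functor $D^b(B)\to D^b(A)$ preserves perfect complexes and induces a singular equivalence. Then $\operatorname{findim}A<\infty$ if and only if $\operatorname{findim}B<\infty$.*

Section 7 answers Question 1 of [HQW] positively over every field. It answers Questions 2 and 3 negatively over every imperfect field. Over perfect fields, Theorem A reduces those two questions to the existence of dg equivalences and dg lifts, which we do not decide in general.

## 2. Preliminaries

### 2.1. Syzygies and tails

Let $\Omega_A=\ker(A\otimes A\to A)$ and $\Omega=\Omega_A\otimes_A-$. This functor is exact and preserves projectives, and there is a natural exact sequence
$$0\to\Omega M\xrightarrow{\iota_M}A\otimes M\to M\to0.$$
We obtain natural maps $\theta^i:\mathrm{Id}\to\Omega^i[i]$ on $D^b(A)$, which are invertible in $\operatorname{sg}(A)$.

We use the following facts from [KV] and [Ch, §2]. The category $\operatorname{sg}(A)$ is idempotent complete, and each of its objects is isomorphic to a shift of a module. For modules $M,N$,
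$$\operatorname{Hom}_{\operatorname{sg}(A)}(M,N)=\operatorname{colim}_n\underline{\operatorname{Hom}}_A(\Omega^nM,\Omega^nN).\tag{1}$$

Write $\sup Z$ and $\inf Z$ for the largest and smallest degrees in which $Z$ has cohomology. Every triangle functor $F:D^b(B)\to D^b(A)$ has *finite amplitude*: there is $c$ with
$$\sup FZ\le\sup Z+c,\qquad \inf FZ\ge\inf Z-c$$
for all $Z$. Indeed, a constant that works for the simple modules works for all $Z$, by truncation and composition series.

A *tail* of $Z\in D^b(A)$ is a sequence $Z=Z_0\to Z_1\to\cdots$ of maps with perfect cones such that $\sup Z_n\to-\infty$. Brutal truncations of a projective resolution provide one. If $FB$ is perfect, then $F$ takes tails to tails.

**Lemma 2.1.** *For every tail of $Z$ and every $L\in D^b(A)$, the natural map*
$$\operatorname{colim}_n\operatorname{Hom}_{D^b(A)}(L,Z_n)\to\operatorname{Hom}_{\operatorname{sg}(A)}(L,Z)$$
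*is bijective.*

*Proof.* The left side is a cohomological functor of $L$ that vanishes on perfect complexes. It therefore inverts maps with perfect cone, so every fraction $L\leftarrow L'\to Z$ lies in the image.

A map $L\to Z_n$ that vanishes in $\operatorname{sg}(A)$ factors through a perfect complex. Hence it vanishes in the colimit. ∎

### 2.2. Quasi-functors

We follow [K1]. For small dg categories $\mathcal K,\mathcal C$, let $D(\mathcal K,\mathcal C)$ be the derived category of dg functors from $\mathcal K$ to right dg $\mathcal C$-modules. Its full subcategory $\operatorname{rep}(\mathcal K,\mathcal C)$ consists of the functors whose values are quasi-isomorphic to representable modules. The isomorphism classes in $\operatorname{rep}(\mathcal K,\mathcal C)$ are the morphisms in the homotopy category of dg categories [To].

Composition with a dg functor $f:\mathcal C\to\mathcal C'$ is derived induction $f^*$. It is an equivalence if $f$ is a quasi-equivalence. A dg algebra is regarded as a dg category with one object.

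Start from the dg category of bounded complexes over a small skeleton of $\operatorname{mod}A$. Let $\mathcal D_A$ and $\mathcal S_A$ be its Drinfeld quotients [Dr] by the acyclic and by the perfect complexes, respectively. They are formed by freely adjoining a contraction for each such complex. Thus there is a dg quotient functor $\pi:\mathcal D_A\to\mathcal S_A$. The functor $\Omega$ extends to dg endofunctors of both categories, and $\pi\Omega=\Omega\pi$ strictly.

We use two standard facts. In both, $\mathcal C$ is pretriangulated.

**(Q)** Restriction along $\pi$ identifies $\operatorname{rep}(\mathcal S_B,\mathcal C)$ with the full subcategory of $\operatorname{rep}(\mathcal D_B,\mathcal C)$ of quasi-functors that annihilate $B$ [Dr, Theorem 1.6.2].

**(M)** Suppose that $H^0\mathcal C$ is idempotent complete, and let $E$ be a dg algebra model of $\operatorname{RHom}_B(\bar B,\bar B)$. Then restriction $\operatorname{rep}(\mathcal D_B,\mathcal C)\to\operatorname{rep}(E,\mathcal C)$ is an equivalence. This is Morita invariance [K1], since $D^b(B)=\operatorname{thick}(\bar B)$.

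The next lemma is a form of derived Morita theory; compare [To, CC].

**Lemma 2.2.** *The assignment $X\mapsto X\otimes^L_B-$ is a triangle equivalence from the category of right perfect complexes in $D^b(A\otimes B^{op})$ to $\operatorname{rep}(\mathcal D_B,\mathcal D_A)$. Its inverse is evaluation at $B$. In particular, composition corresponds to derived tensor product.*

*Proof.* Replace $\mathcal D_B$ by the quasi-equivalent dg category $\mathcal P_B$ of bounded above complexes of finitely generated projectives with bounded cohomology. Do the same for $A$.

Let $\mathcal F$ be the derived category of dg functors from $\mathcal P_B$ to complexes of arbitrary $A$-modules. Evaluation at $A\in\mathcal P_A$ identifies $\operatorname{rep}(\mathcal P_B,\mathcal P_A)$ with the subcategory of those $W\in\mathcal F$ whose values lie in $D^b(A)$. The inverse sends $W$ to $P\mapsto\operatorname{Hom}_A(-,W(P))$.

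The functor $D(A\otimes B^{op})\to\mathcal F$, $X\mapsto(P\mapsto X\otimes_BP)$, is left adjoint to evaluation at $B$. Its unit is invertible, so it is fully faithful. The functor $X\otimes_B-$ has values in $D^b(A)$ exactly when $X_B$ is perfect [HQW, Lemma 2].

It remains to show that the counit $W(B)\otimes_BP\to W(P)$ is a quasi-isomorphism when $W$ has values in $D^b(A)$. This holds for bounded $P$. So its cone is unchanged when $P$ is replaced by the brutal truncation $\sigma_{\le-n}P$. By finite amplitude, the cone has cohomology only in degrees $\le c-n$, with $c$ independent of $n$. Hence it is acyclic. ∎

We take for $E$ the classical cobar model, which is also used in [CW].

**Lemma 2.3.** *If $\bar B$ is separable, then $\operatorname{RHom}_B(\bar B,\bar B)$ has a model $E=(T_R(V),d)$ with the following properties:*

- *$R$ is a finite-dimensional separable algebra in degree $0$, and $dR=0$;*
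- *$V$ is a finite-dimensional $R$-bimodule in degree $1$;*
- *there are subbimodules $0=V_0\subseteq\dots\subseteq V_s=V$ with $dV_i\subseteq V_{i-1}\otimes_RV_{i-1}$.*

*Moreover, $E$ is a perfect dg $E$-bimodule.*

*Proof.* By Wedderburn's theorem, $B=B_0\oplus J$ with $J=\operatorname{rad}B$ and $B_0\cong\bar B$ a subalgebra. Let $P$ be the reduced bar resolution of $\bar B$, with $P^{-n}=B\otimes_{B_0}J^{\otimes_{B_0}n}$.

The dual $E$ of the bar coalgebra has components $E^n=\operatorname{Hom}_{B_0}(J^{\otimes_{B_0}n},B_0)$. It acts on $P$ by contracting the last tensor factors. The composite
$$E\to\operatorname{End}_B(P)\to\operatorname{Hom}_B(P,\bar B)$$
is an isomorphism, so the first map is a quasi-isomorphism.

We have $E=T_R(V)$ with $R=B_0^{op}$ and $V=E^1$, and $(dv)(x\otimes y)=\pm v(xy)$. Take $V_i$ to be the annihilator of $J^{i+1}$. If $v\in V_i$, then $dv$ factors through $(J/J^i)\otimes_{B_0}(J/J^i)$, as required.

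Finally, let $I=\ker(E\otimes_RE\to E)$. As a graded bimodule, $I$ is $E\otimes_RV\otimes_RE$. The $V_i$ induce a finite filtration of $I$ by dg subbimodules, with quotients $E\otimes_R(V_i/V_{i-1})\otimes_RE$. Since $R^e$ is semisimple, these quotients and $E\otimes_RE$ are perfect. Hence so is $E$. ∎

## 3. Two lifting lemmas

The first lemma says that, after repeated application of $\Omega$, morphisms of positive degree in $D^b(A)$ and in $\operatorname{sg}(A)$ agree.

**Lemma 3.1.** *Let $M,N$ be $A$-modules and let $i\ge1$.*

1. *If $f:M\to N[i]$ is a morphism in $\operatorname{sg}(A)$, then $\Omega^nf$ lifts to $D^b(A)$ for some $n$.*
2. *If a morphism $f:M\to N[i]$ in $D^b(A)$ vanishes in $\operatorname{sg}(A)$, then $\Omega^nf=0$ in $D^b(A)$ for some $n$.*

*Proof.* (1) Write $f=g[i]\circ\theta^i_M$ with $g:\Omega^iM\to N$ in $\operatorname{sg}(A)$. By formula (1), some $\Omega^ng$ is the image of a module map. Then $\Omega^nf=(\Omega^ng)[i]\circ\Omega^n\theta_M^i$ lifts.

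(2) We first claim that $\Omega\alpha=0$ for every $\alpha:L\to Q[i]$ with $L$ a module and $Q$ projective. The functor $A\otimes-$ factors through $D^b(k)$, so $A\otimes\alpha=0$. Naturality gives
$$\iota_Q[i]\circ\Omega\alpha=(A\otimes\alpha)\circ\iota_L=0.$$
Since $Q$ is projective, $\iota_Q$ is a split monomorphism. This proves the claim.

Now write $f=g[i]\circ\theta^i_M$ with $g:\Omega^iM\to N$ a module map. This is possible for every class in $\operatorname{Ext}^i_A(M,N)$. The map $g$ vanishes in $\operatorname{sg}(A)$. By formula (1), some $\Omega^ng$ factors through a projective module $Q$. Thus $\Omega^nf$ factors through a morphism $\Omega^nM\to Q[i]$, and the claim gives $\Omega^{n+1}f=0$. ∎

The second lemma is an obstruction argument in the style of Goldman–Millson [GM]. Only degrees $1$ and $2$ matter, because $E$ is generated over $R$ in degree $1$.

**Lemma 3.2.** *Let $E$ be as in Lemma 2.3, and let $y$ be an object of a dg category $\mathcal C$. Let $p:\Gamma\to\mathcal C(y,y)$ be a morphism of dg algebras with $H^1(p)$ surjective and $H^2(p)$ injective. Fix an algebra map $R\to Z^0\Gamma$.*

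*Let $U\in\operatorname{rep}(E,\mathcal C)$, and suppose there is an isomorphism $\mathcal C(-,y)\to U$ in the derived category of $\mathcal C$ that commutes with the actions of $R$. Then $R\to Z^0\Gamma$ extends to a dg algebra map $\psi:E\to\Gamma$ such that $U\cong p\psi$ in $\operatorname{rep}(E,\mathcal C)$.*

*Proof.* Put $G=U(y)$. This is a dg $E$-$\Gamma$-bimodule. The given isomorphism is represented by a cocycle $u\in G^0$ with $r[u]=[u]r$ for all $r\in R$. Averaging with a separability idempotent, we may assume that $ru=ur$.

Define a complex of $R$-bimodules by
$$C^j=\Gamma^j\oplus G^{j-1},\qquad\partial(\gamma,x)=(d\gamma,\ u\gamma-dx).$$
The exact sequence $H^1\Gamma\to H^1G\to H^2C\to H^2\Gamma\to H^2G$ shows that $H^2C=0$.

*Construction of $\psi$.* We construct $\psi$ together with an $R$-bimodule map $h:E\to G$ of degree $-1$, vanishing on $R$, such that
$$h(ef)=h(e)\psi(f)+(-1)^{|e|}e\,h(f),\tag{2}$$
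$$u\psi(e)-eu=dh(e)+h(de).\tag{3}$$

Suppose that both maps are defined on the dg subalgebra $T_R(V_{i-1})$. Choose a bimodule complement $W$ of $V_{i-1}$ in $V_i$. For $w\in W$, set
$$o(w)=\bigl(\psi(dw),\ wu+h(dw)\bigr)\in C^2.$$
Equation (3) for $e=dw$ gives $\partial o(w)=0$. So $o$ is a bimodule map from $W$ to $Z^2C=\partial C^1$. Since $W$ is a projective $R$-bimodule, $o$ lifts to a bimodule map $W\to C^1$.

Denote this lift by $w\mapsto(\psi(w),h(w))$. Then $d\psi(w)=\psi(dw)$, and (3) holds for $w$. Extend $\psi$ multiplicatively to $T_R(V_i)$, and extend $h$ by (2). The map $\psi$ commutes with $d$ because it does so on generators.

Both sides of (3) are maps $\delta$ satisfying $\delta(ef)=\delta(e)\psi(f)+e\delta(f)$. They agree on generators, hence everywhere. This completes the induction.

*Comparison with $U$.* Regard $G$ as a dg $E$-bimodule through $\psi$. Let $I=\ker(E\otimes_RE\to E)$ and
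$$\tilde E=\operatorname{Cone}(I\to E\otimes_RE).$$
Define $\tilde u:E\otimes_RE\to G$ by $e\otimes f\mapsto eu\psi(f)$. By (2) and the universal property of $I$, there is a bimodule map $\tilde h:I\to G$ of degree $-1$ with $\tilde h(1\otimes e-e\otimes1)=h(e)$. Equation (3) says that $\tilde u|_I=d\tilde h+\tilde hd$. Hence $(\tilde u,\tilde h)$ defines a morphism of dg bimodules $\tilde E\to G$.

Let $H=\mathcal C(-,y)$, with $E$ acting through $p\psi$. Using the action map $G\otimes_EH\to U$, we obtain morphisms of dg $E$-$\mathcal C$-bimodules
$$H\longleftarrow\tilde E\otimes_EH\longrightarrow U.$$
The left arrow is a quasi-isomorphism, since $0\to I\to E\otimes_RE\to E\to0$ splits as a sequence of right dg $E$-modules. Its $\mathcal C$-linear section $s\mapsto(1\otimes1)\otimes s$ is therefore a quasi-isomorphism.

The composite of this section with the right arrow is the quasi-isomorphism $s\mapsto us$. So the right arrow is a quasi-isomorphism too. ∎

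## 4. Proof of Theorem A

Let $\operatorname{rp}(A,B)$ be the Verdier quotient of the right perfect complexes by $\operatorname{per}(A\otimes B^{op})$. It is a full subcategory of $\operatorname{sg}(A\otimes B^{op})$. The functor $(A\otimes B)\otimes_B-$ has perfect values. So Lemma 2.2 and composition with $\pi$ give a triangle functor
$$\Theta:\operatorname{rp}(A,B)\to\operatorname{rep}(\mathcal D_B,\mathcal S_A).$$

The quasi-functor $\Theta(X)$ annihilates $B$ exactly when ${}_AX$ is perfect. By (Q), it is enough to show that $\Theta$ is an equivalence. By (M), we may replace $\mathcal D_B$ by $E$.

Let $U_X\in\operatorname{rep}(E,\mathcal D_A)$ correspond to $X$. Its underlying $\mathcal D_A$-module is represented by $X\otimes^L_B\bar B$, and $\Theta(X)=\pi^*U_X$.

### Full faithfulness

Let $X,X'$ be right perfect. Choose a tail $(X'_n)$ of $X'$ in $D^b(A\otimes B^{op})$. Its terms are right perfect, and the maps $\pi^*U_{X'}\to\pi^*U_{X'_n}$ are invertible. For $W\in D(E,\mathcal D_A)$ we therefore have a morphism of cohomological functors
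$$\operatorname{colim}_n\operatorname{Hom}(W,U_{X'_n})\to\operatorname{Hom}(\pi^*W,\pi^*U_{X'}).\tag{4}$$

For a free bimodule $W=E\otimes\mathcal D_A(-,L)$, this is the map of Lemma 2.1 for the tail $(X'_n\otimes^L_B\bar B)$. So it is bijective.

Since $E$ is a perfect bimodule, $U_X\cong E\otimes^L_EU_X$ lies in the thick subcategory generated by
$$E\otimes U_X\cong E\otimes\mathcal D_A(-,X\otimes^L_B\bar B).$$
Hence (4) is bijective for $W=U_X$. By Lemmas 2.2 and 2.1, its source is then $\operatorname{Hom}_{\operatorname{rp}(A,B)}(X,X')$, and the map is the one induced by $\Theta$.

### Essential surjectivity

The definition of $\Theta$ needs no separability, and $\Omega_A\cong A[-1]$ in $\operatorname{rp}(A,A)$. By (Q), the dg functor $\Omega:\mathcal S_A\to\mathcal S_A$ is therefore isomorphic to $[-1]$ as a quasi-functor. In particular, it is a quasi-equivalence.

Let $\Phi\in\operatorname{rep}(E,\mathcal S_A)$. It suffices to show that some shift of $\Phi$ lies in the image of $\Theta$.

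**Step 1: lifting the action of $R$.** After a shift, the underlying object of $\Phi$ is a module $Y_0$. It comes with an algebra map $R\to\operatorname{End}_{\operatorname{sg}(A)}(Y_0)$. The algebra $R$ is finitely presented, so by formula (1) this map factors through some $\underline{\operatorname{End}}_A(\Omega^mY_0)$.

Write $\Omega^mY_0=Y\oplus Q$, where $Q$ is projective and $Y$ has no nonzero projective summand. The kernel of $\operatorname{End}_A(Y)\to\underline{\operatorname{End}}_A(Y)$ contains no nonzero idempotent, so it is nilpotent. Since $R$ is separable, our map lifts to $R\to\operatorname{End}_A(Y)$.

After another shift, we may thus assume that the underlying object of $\Phi$ is $Y$, and that $R$ acts on it through module endomorphisms.

**Step 2: passing to the colimit.** Form the strict colimits
$$\mathcal C=\operatorname{colim}\bigl(\mathcal S_A\xrightarrow{\Omega}\mathcal S_A\xrightarrow{\Omega}\cdots\bigr),\qquad
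\Gamma=\operatorname{colim}_n\Gamma_n,\quad \Gamma_n=\mathcal D_A(\Omega^nY,\Omega^nY).$$
The structure functors $j_n:\mathcal S_A\to\mathcal C$ are quasi-equivalences, and $j_0=j_n\Omega^n$. Put $y=j_0Y$.

The functor $\pi$ induces a dg algebra map $p:\Gamma\to\mathcal C(y,y)$. On $H^i$ it is
$$\operatorname{colim}_n\operatorname{Hom}_{D^b(A)}(\Omega^nY,\Omega^nY[i])\to
\operatorname{colim}_n\operatorname{Hom}_{\operatorname{sg}(A)}(\Omega^nY,\Omega^nY[i]).$$
By Lemma 3.1 this is bijective for $i\ge1$. Step 1 supplies the map $R\to Z^0\Gamma$ and the equivariant isomorphism required in Lemma 3.2, for $U=j_0\Phi$. We obtain $\psi:E\to\Gamma$ with $p\psi\cong j_0\Phi$.

**Step 3: returning to a finite stage.** The $R$-bimodule $V$ is finitely generated projective. So $\psi|_V$ lifts to a bimodule map $V\to\Gamma_n^1$ for some $n$, and this gives a graded algebra map $\psi_n:E\to\Gamma_n$.

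The equations $d\psi_n(v)=\psi_n(dv)$, for $v$ in a finite basis of $V$, hold in the colimit. After increasing $n$, they hold in $\Gamma_n$.

Thus $\psi_n$ is a dg functor $E\to\mathcal D_A$, and
$$j_n\pi\psi_n=p\psi\cong j_0\Phi=j_n\Omega^n\Phi.$$
Since $j_n$ is a quasi-equivalence, $\pi\psi_n\cong\Phi[-n]$. By (M) and Lemma 2.2, $\psi_n\cong U_X$ for some right perfect $X$. Hence $\Phi\cong\Theta(X[n])$. ∎

## 5. Proofs of Theorem B and Corollary C

We use two observations. First, tensoring with a biperfect complex preserves perfect complexes of bimodules. So derived tensor product descends to the categories $\operatorname{bip}$. By Lemma 2.2 and (Q), it corresponds to composition of quasi-functors.

Second, every object of $\operatorname{bip}(A,B)$ is isomorphic to some $M[a]$, where $a\ge0$ and $M$ is a bimodule projective on each side. To see this, take a high syzygy in a projective bimodule resolution.

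*Proof of Theorem B.* (1) Suppose that $X$ induces a singular equivalence. The associated quasi-functor between pretriangulated dg categories is an equivalence on $H^0$, so it is invertible. By Theorem A, its inverse is given by a biperfect complex $Y$. Full faithfulness in Theorem A, applied to $(A,A)$ and $(B,B)$, gives the two isomorphisms. The converse is immediate.

(2) Apply (1) to $M$, and write $Y\cong N_0[b]$ with $N_0$ projective on each side and $b\geq 0$. Then
$$M\otimes_BN_0\cong\Omega^b_{A^e}A\ \text{ in }\operatorname{sg}(A^e),\qquad
N_0\otimes_AM\cong\Omega^b_{B^e}B\ \text{ in }\operatorname{sg}(B^e).$$
By formula (1), these become stable isomorphisms after taking $c$-th bimodule syzygies, for some $c$. The functors $M\otimes_B-$ and $-\otimes_AM$ are exact and preserve projective bimodules, so they commute stably with syzygies. Thus $M$ and $N=\Omega^c_{B\otimes A^{op}}N_0$ define an equivalence with level $b+c$.

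(3) A quasi-equivalence is standard by Theorem A. A standard equivalence is, up to shift, given by a bimodule as in (2). A pair $(M,N)$ with level gives the quasi-equivalence $M\otimes_B-:\mathcal S_B\to\mathcal S_A$. ∎

*Proof of Corollary C.* By Theorem B, the algebras are singularly equivalent of Morita type with level. The definition of this relation is left-right symmetric, so $\mathcal S_{A^{op}}\simeq\mathcal S_{B^{op}}$.

Equivalences with level preserve finiteness of the little finitistic dimension [Wa], and they preserve the last three properties [Q1]. Finiteness of the big finitistic dimension depends only on the singularity category of the opposite algebra [Ko], and we now have singular equivalences on both sides. ∎

In one case the dg hypothesis is automatic.

**Corollary 5.1.** *Let $k$ be perfect. Suppose that $\operatorname{sg}(A)$ is Hom-finite and has finitely many indecomposable objects up to isomorphism. Then every algebra singularly equivalent to $A$ is singularly equivalent to $A$ of Morita type with level.*

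*Proof.* Over a perfect field, an idempotent complete triangulated category with these finiteness properties has at most one dg enhancement up to Morita equivalence [Mu]. The dg singularity categories are pretriangulated with idempotent complete $H^0$, so they are quasi-equivalent. Apply Theorem B. ∎

## 6. Arbitrary fields and arbitrary triangle functors

### Proof of Theorem D

**Full faithfulness.** Let $F$ be an EHI with $FB$ perfect. The EHI condition for $(\bar B,\bar B)$ gives one bound that works for all pairs of semisimple modules. Apply the five lemma along radical filtrations, whose lengths are bounded by the Loewy length of $B$. This gives an integer $t$ such that
$$\operatorname{Hom}(M,N[i])\to\operatorname{Hom}(FM,FN[i])$$
is bijective for **all** modules $M,N$ and all $i\ge t$.

For $i\in\mathbb Z$, apply Lemma 2.1 to the tail $(\Omega^nN[n+i])_n$ and to its image under $F$. The two direct systems agree once $n+i\ge t$. So $F$ is fully faithful on $\operatorname{sg}(B)$.

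**(i) ⇒ (ii).** The essential image of $\operatorname{sg}(B)$ is a thick subcategory, since $\operatorname{sg}(B)$ is idempotent complete. It contains the generator $F\bar B$. So $F$ induces a singular equivalence.

We next construct the left adjoint. For $Z=A$ and $Z=F\bar B$, we have $\operatorname{Hom}(Z,F(B^*)[i])=0$ for $|i|\gg0$. By (i), the same holds for all $Z\in D^b(A)$.

We use the following representability theorem [CKN, Lemma 2.14]. For a finite-dimensional algebra $\Lambda$, a cohomological functor $H:\operatorname{per}(\Lambda)^{op}\to\operatorname{mod}k$ is the restriction of $\operatorname{Hom}(-,W)$ for some $W$ in the unbounded derived category. If $\bigoplus_iH(\Lambda[i])$ is finite-dimensional, then $W\in D^b(\Lambda)$.

Apply this to $B^{op}$ and dualize. For each $Z$ we get an object $LZ\in D^b(B)$ and an isomorphism
$$\operatorname{Hom}(LZ,-)\cong\operatorname{Hom}(Z,F-)\quad\text{on }K^b(\operatorname{inj}B).\tag{5}$$

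For $Y\in D^b(B)$, let $Y\to Y^{(n)}$ be the brutal truncation in degrees $\le n$ of an injective resolution. For each $I\in K^b(\operatorname{inj}B)$, the map $\operatorname{Hom}(Y^{(n)},I)\to\operatorname{Hom}(Y,I)$ is bijective for $n\gg0$. So the $Y^{(n)}$ are coinitial among the objects of $K^b(\operatorname{inj}B)$ under $Y$.

By finite amplitude, both functors in (5) invert $Y\to Y^{(n)}$ for $n\gg0$. Both are therefore the right Kan extensions of their restrictions to $K^b(\operatorname{inj}B)$, and (5) extends to $D^b(B)$. Thus $F$ has a left adjoint $L$, which is necessarily a triangle functor.

We have $\operatorname{Hom}(LA,\bar B[i])=H^i(F\bar B)=0$ for $i\gg0$, so $LA$ is perfect. The adjunction descends to the singularity categories [Or, Lemma 1.2], where $L$ is then inverse to $F$.

**(ii) ⇒ (i).** The counit $LFY\to Y$ has a perfect cone. So
$$\operatorname{Hom}(Y,Z[i])\to\operatorname{Hom}(LFY,Z[i])=\operatorname{Hom}(FY,FZ[i])$$
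is bijective for $i\gg0$. Also $F\bar B$ generates $\operatorname{sg}(A)$, so $A\oplus F\bar B$ generates $D^b(A)$.

**The last assertion.** If $F$ is an EHI, then $\operatorname{Hom}(FB,F\bar B[i])=0$ for $i\gg0$. If $F\bar B$ generates $D^b(A)$, it follows that $\operatorname{Hom}(FB,\bar A[i])=0$ for $i\gg0$. Hence $FB$ is perfect. ∎

For $F=X\otimes^L_B-$, the complex $F(B^*)$ is the $k$-dual of $\operatorname{RHom}_{B^{op}}(X,B)$. The proof shows that (i) makes this last complex biperfect. So $L$ is the canonical left adjoint, and Theorem D contains [HQW, Theorem 11].

### Proof of Theorem E

Let $\mathbb D(A)\subseteq\prod_{j\in\mathbb N}D^b(A)$ be the full triangulated subcategory of sequences whose cohomology lies in a common finite interval. Let $\mathbb P(A)$ be the thick subcategory of sequences whose minimal projective resolutions lie in a common finite interval. Put $\mathbb S(A)=\mathbb D(A)/\mathbb P(A)$.

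We have $\operatorname{findim}A<\infty$ exactly when every termwise perfect object of $\mathbb D(A)$ lies in $\mathbb P(A)$. This says that the functor $\mathbb S(A)\to\prod_j\operatorname{sg}(A)$ annihilates no nonzero object.

The given functor $F$ acts termwise. It preserves $\mathbb D$ by finite amplitude, and it preserves $\mathbb P$ because $FB$ is perfect. It therefore suffices to show that $\mathbb S(B)\to\mathbb S(A)$ is an equivalence.

For an object $L$ and a sequence $a=(a_j)$ of nonnegative integers, write $L^a=(L^{\oplus a_j})_j$. Truncations and radical filtrations show that the objects $S^a$, with $S$ simple, generate $\mathbb D(B)$ as a triangulated category. The same holds for $A$.

Let $L,N\in D^b(B)$, and let $(N_n)$ be a tail of $N$. The proof of Lemma 2.1 applies verbatim to the sequence $(N_n^b)_n$ in $\mathbb D(B)$. Each $\operatorname{Hom}(L,N_n)$ is finite-dimensional, so tensoring with it commutes with products. Hence
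$$\operatorname{Hom}_{\mathbb S(B)}(L^a,N^b)
=\operatorname{colim}_n\prod_j\operatorname{Hom}(L,N_n)^{a_jb_j}
=\operatorname{Hom}_{\operatorname{sg}(B)}(L,N)\otimes\prod_jk^{a_jb_j}.$$
The same formula holds over $A$ with the tail $(FN_n)$, and $F$ acts as $F\otimes\mathrm{id}$. Thus the functor is fully faithful on generators and their shifts, and hence everywhere.

Each simple $A$-module $S$ is isomorphic in $\operatorname{sg}(A)$ to some $FN$. A fraction representing this isomorphism gives $S^a\cong F(N^a)$ in $\mathbb S(A)$ for every $a$. The essential image is triangulated and contains the generators, so it is all of $\mathbb S(A)$. ∎

## 7. The questions of Han, Qin and Wang

Question 1 of [HQW] asks for a singular equivalence of Morita type with level that is not of 2-adjoint type. We prove a stronger statement.

**Proposition 7.1.** *Over every field, there are algebras that are singularly equivalent of Morita type with level but admit no singular equivalence of 2-adjoint type in either direction.*

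*Proof.* Let
$$\Delta_r=k[x]/(x^r),\qquad\Lambda_r=\begin{pmatrix}\Delta_r&0\\k&k\end{pmatrix},$$
and let $e$ be the upper left idempotent. The functor $e\Lambda_r\otimes_{\Lambda_r}-$ gives an equivalence $\operatorname{sg}(\Lambda_r)\simeq\operatorname{sg}(\Delta_r)$ [HQW, Proposition 12]. It sends $\Lambda_r^*$ to $(\Lambda_re)^*\cong\Delta_r\oplus k$. So $\Lambda_r^*$ generates $\operatorname{sg}(\Lambda_r)$.

Put $A=\Lambda_2\times\Delta_3$ and $B=\Delta_2\times\Lambda_3$. Both have the dg singularity category of $\Delta_2\times\Delta_3$, so Theorem B gives an equivalence with level. In their singularity categories,
$$\operatorname{thick}(A^*)\simeq\operatorname{sg}(\Delta_2),\qquad\operatorname{thick}(B^*)\simeq\operatorname{sg}(\Delta_3).$$

Suppose that ${}_AX_B$ gives an equivalence of 2-adjoint type. Its inverse $\operatorname{RHom}_A(X,-)$ sends $A^*$ to $X^*\in\operatorname{thick}(B^*)$. So there is a fully faithful triangle functor $\operatorname{sg}(\Delta_2)\to\operatorname{sg}(\Delta_3)$. An equivalence of 2-adjoint type in the other direction gives the reverse embedding.

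Neither embedding exists. The shift fixes the unique indecomposable object of $\operatorname{sg}(\Delta_2)$, but it interchanges the two indecomposable objects of $\operatorname{sg}(\Delta_3)$. ∎

Question 2 asks whether singularly equivalent algebras always admit a standard singular equivalence. Question 3 asks whether every singular equivalence is standard. The following example is modelled on Schlichting's comparison of $\mathbb Z/p^2$ with $\mathbb F_p[\varepsilon]/(\varepsilon^2)$ [Sch].

**Proposition 7.2.** *Let $\operatorname{char}k=p>0$ and $t\in k\setminus k^p$. Put $f=x^p-t$ and $K=k[x]/(f)$. Then*
$$A=k[x]/(f^2)\qquad\text{and}\qquad B=K[\varepsilon]/(\varepsilon^2)$$
*are singularly equivalent, but there is no standard singular equivalence between them in either direction.*

*Proof.* Both algebras are commutative, local and self-injective of length two, with residue field $K$. So both singularity categories are $k$-linearly equivalent to $\operatorname{mod}K$, with shift isomorphic to the identity. In a semisimple triangulated category, the distinguished triangles are the direct sums of rotations of trivial ones. Hence the two categories are triangle equivalent.

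Up to shift, a standard equivalence is given by a bimodule projective on each side. Its right adjoint is exact and preserves injectives, which here are the projectives. So the inverse is standard too. We may thus suppose that ${}_AM_B$ is projective on each side and induces an equivalence $\operatorname{sg}(B)\to\operatorname{sg}(A)$.

Using $K\subset B$, regard $M$ as a module over $C=A\otimes K\cong K[y]/(y^{2p})$. Here $f$ acts as $y^p$. Computing $\ker f/\operatorname{im}f$ shows that, as an $A$-module, $C/(y^j)$ is the sum of a free module and $\min(j,2p-j)$ copies of $K$.

It follows that $M$ is free over $C$. The module $M'=M\otimes_BK$ is indecomposable in $\operatorname{sg}(A)$. So, up to free summands, $M'\cong C/(y^j)$ with $j=1$ or $j=2p-1$.

Since $M_B$ is free, there is an exact sequence of $C$-modules $0\to M'\to M\to M'\to0$. Thus $C/(y^j)$ is stably isomorphic to its syzygy $C/(y^{2p-j})$. This forces $j=p$, a contradiction. ∎
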